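\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maximizers of higher Neumann eigenvalues]{Planar domains which maximize higher Neumann eigenvalues are not unions of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of maximizing the $k$-th nontrivial Neumann eigenvalue among Euclidean domains of given volume. In the plane, a union of discs is shown to be optimal if and only if $k\le 2$. This answers a question of Poliquin and Roy-Fortin for every index. The reason is twofold: the disc is not even a local maximizer for any $k\ge3$, and components of a maximizer are subject to a new surgery principle. The latter holds in all dimensions and for smooth components of any shape. It says that, however the components are brought into contact, a certain vector of eigenfunctions must match to first order at the contact points.
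\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary, not necessarily connected, and let
\[
 0=\mu_1(\Omega)\le\mu_2(\Omega)\le\mu_3(\Omega)\le\dots
\]
be the eigenvalues of its Neumann Laplacian. We call $\Omega$ a \emph{maximizer of $\mu_{k+1}$} if it maximizes
\[
 F_k(\Omega):=\mu_{k+1}(\Omega)\,|\Omega|^{2/d}
\]
among all such sets. The ball is a maximizer for $k=1$ by the theorems of Szeg\H{o} and Weinberger \cite{S54,W56}. Two equal balls form a maximizer for $k=2$ \cite{GNP09,BH19}. Beyond these indices no planar maximizer is known. The computations in \cite{AF12} suggest that the optimal shapes become more complicated: a connected, non-convex domain was found for $\mu_4$, and the disjoint union of such a domain with a disc for $\mu_5$.

Motivated by these pictures, Rohleder \cite{R20} solved the corresponding problem for metric trees of given average edge length. There the balanced shapes which are optimal for $k=1$ cease to be optimal for every higher index. The purpose of the present paper is to establish a loss of symmetry, at every index $k\ge3$, in the Euclidean problem itself.

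Poliquin and Roy-Fortin \cite{PR12} asked whether the planar maximizers are discs or unions of discs, and showed that this fails for $k=22$. Recently Ji \cite{J26} proved that it fails for $k=3$, in every dimension, by joining three slightly deformed balls in a triangle. His theorem rules out $k$ equal balls for all $k\ge3$. It leaves open whether a single disc, or a union of discs of different sizes, can be optimal for larger $k$. Our main result settles the question.

\begin{theorem}\label{thm:main}
Let $d=2$ and $k\ge3$. If $\Omega$ is a maximizer of $\mu_{k+1}$, then at most two of its components are discs, and each such disc $D$ satisfies $\mu_2(D)=\mu_{k+1}(\Omega)$. No finite union of discs is a maximizer. Whether or not a maximizer exists,
\[
 \sup\{F_k(\Omega):\Omega\text{ is a finite union of disjoint discs}\}<\sup_\Omega F_k(\Omega).
\]
\end{theorem}

The proof has two ingredients. The first concerns the unit disc $D$ and its perturbations
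\[
 D_{p,t}:=\{re^{i\theta}:0\le r<1+t\cos p\theta\},
\]
which are smooth and convex for small $t$.

\begin{theorem}\label{thm:disc}
For each $k\ge3$ there is an integer $p\ge2$ such that $F_k(D_{p,t})>F_k(D)$ for all sufficiently small $t\ne0$.
\end{theorem}

The Dirichlet counterpart of this statement is due to A.~Berger \cite{B15}, who continued the perturbation analysis of Wolf and Keller \cite{WK94}. Local optimality of the disc for Neumann eigenvalues under perimeter and diameter constraints was studied in \cite{BHM24}. Our choice of $p$ grows with the eigenvalue: it couples the eigenfunction to a whispering gallery mode which lies just below it and rotates in the opposite direction.

The second ingredient is a surgery principle. On a metric graph, joining two vertices never lowers an eigenvalue, and the equality cases of such operations are expressed through values of eigenfunctions \cite{BKKM19,R20}. For domains, gradients enter as well. We say that finitely many pairwise disjoint smooth domains are \emph{in contact position} if their closures meet in at most finitely many points, the \emph{contact points}, each of which lies on exactly two of the boundaries. For $U=(u_1,\dots,u_m)$ we write $|U|^2=\sum u_j^2$ and $|\nabla U|^2=\sum|\nabla u_j|^2$.

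\begin{theorem}\label{thm:contact}
Let $d\ge2$, let $\Omega$ be a maximizer of $\mu_{k+1}$, and put $\lambda=\mu_{k+1}(\Omega)$. Let $\Omega_1,\dots,\Omega_s$ be components of $\Omega$ with $C^\infty$ boundary, each moved by an isometry so that they are in contact position. Then there are $m\ge1$ and a map $U:\Omega_1\cup\dots\cup\Omega_s\to\R^m$ with $-\Delta U=\lambda U$ such that
\begin{equation}\label{eq:EL}
 \partial_\nu U=0\quad\text{and}\quad\lambda|U|^2-|\nabla U|^2=1\qquad\text{on each }\partial\Omega_i,
\end{equation}
and such that, at every contact point, $U$ and $\nabla U$ have the same limits from both sides.
\end{theorem}

Condition \eqref{eq:EL} is the familiar optimality condition for a multiple eigenvalue, obtained by a separation argument as in \cite{N96,EI08}. The matching conditions are new to our knowledge. They give a proof of Ji's theorem in a few lines; the triangle, and the use of reflections around it, are already present in \cite{J26}. They also apply to components of arbitrary shape. In particular, a configuration such as the one found in \cite{AF12} for $\mu_5$ can be optimal only if its eigenvalue is degenerate, in the sense of Definition~\ref{def:nondeg}, or a further overdetermined condition holds; see Corollary~\ref{cor:over}.

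We do not identify the maximizers for $k\ge3$, nor do we prove that they exist. We also fall short of proving that they are connected, which Corollary~\ref{cor:over} suggests.

\section{Neumann eigenvalues and a surgery principle}

For $\lambda>0$ let $N(\Omega,\lambda)$ be the number of eigenvalues strictly below $\lambda$, and set
\[
 q_\Omega(u):=\int_\Omega\big(|\nabla u|^2-\lambda u^2\big),\qquad u\in H^1(\Omega).
\]
Functions are real-valued in this section and the next. By the min-max principle, the following are equivalent: $\mu_{n+1}(\Omega)\ge\lambda$; $N(\Omega,\lambda)\le n$; $q_\Omega\ge0$ on a subspace of codimension at most $n$. Both $N(\cdot,\lambda)$ and the volume are additive under disjoint unions. The following lemma is a form of the Wolf--Keller argument, cf.\ \cite{WK94,PR12}.

\begin{lemma}\label{lem:WK}
Let $\Omega$ be a maximizer of $\mu_{k+1}$ and $\lambda=\mu_{k+1}(\Omega)$. Then $N(\Omega,\lambda)=k$. Let $\omega$ be a nonempty union of components of $\Omega$ and $n=N(\omega,\lambda)$. Then
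\begin{equation}\label{eq:WK}
 N(\omega',\lambda)\le n\quad\Longrightarrow\quad|\omega'|\le|\omega|
\end{equation}
for every bounded Lipschitz set $\omega'$. Moreover, $\mu_{n+1}(\omega)=\lambda$, and $\omega$ is a maximizer of $\mu_{n+1}$.
\end{lemma}

\begin{proof}
Comparison with a ball shows $\lambda>0$. A set $\Omega'$ with $N(\Omega',\lambda)\le k$ and $|\Omega'|>|\Omega|$ would satisfy $F_k(\Omega')>F_k(\Omega)$, so there is none. If $N(\Omega,\lambda)<k$, adding a small distant ball would produce such a set. If \eqref{eq:WK} failed, so would replacing $\omega$ by a distant copy of $\omega'$.

Now take any $\omega'$ with $\mu_{n+1}(\omega')>0$, and rescale it so that $\mu_{n+1}(\omega')=\lambda$. By \eqref{eq:WK},
\[
 F_n(\omega')\le\lambda|\omega|^{2/d}\le F_n(\omega).
\]
Thus $\omega$ is a maximizer, and taking for $\omega'$ a dilate of $\omega$ gives $\mu_{n+1}(\omega)=\lambda$.
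\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
Put $\omega=\bigcup_i\Omega_i$ and $n=\sum_iN(\Omega_i,\lambda)$, so that $H^1(\omega)=\bigoplus_iH^1(\Omega_i)$. Let $E$ be the direct sum of the Neumann eigenspaces of the $\Omega_i$ for the eigenvalue $\lambda$. Its elements are smooth up to the boundary of each $\Omega_i$. Let $E_0\subset E$ consist of the functions whose values and gradients match at all contact points. We write $\|\cdot\|$ for the norm of $H^1(\omega)$. The proof has four steps.

{\bf Step 1:} deformations. Let $V$ be a smooth, compactly supported vector field which vanishes near the contact points. For small $t$, the map $\Phi_t=\mathrm{id}+tV$ is a diffeomorphism of $\R^d$. A change of variables gives
\begin{equation}\label{eq:pull}
 q_{\Phi_t(\omega)}(w\circ\Phi_t^{-1})=q_\omega(w)+tA_V(w)+O(t^2\|w\|^2),
\end{equation}
where
\[
 A_V(w)=\int_\omega\Big[\big(|\nabla w|^2-\lambda w^2\big)\diver V-2\,\nabla w\cdot(DV)\nabla w\Big].
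\]
For $e\in E$ the integrand is the divergence of $(|\nabla e|^2-\lambda e^2)V-2(V\cdot\nabla e)\nabla e$. Hence
\begin{equation}\label{eq:Had}
 A_V(e)=\int_{\partial\omega}\big(|\nabla e|^2-\lambda e^2\big)\,V\cdot\nu,\qquad e\in E.
\end{equation}
In Steps 2 and 3 we prove that no such $V$ satisfies both
\begin{equation}\label{eq:bad}
 \int_{\partial\omega}V\cdot\nu>0\qquad\text{and}\qquad A_V(e)>0\ \text{ for all }e\in E_0\setminus\{0\}.
\end{equation}
Suppose that $V$ does. Below, $c,C>0$ denote constants independent of $t$, $\eps$ and the functions involved.

{\bf Step 2:} bridges. At a contact point the two boundaries are tangent. In Cartesian coordinates $(y,z)\in\R^{d-1}\times\R$ centred there, the two domains are locally $\{z>\phi_+(y)\}$ and $\{z<\phi_-(y)\}$. Here $\phi_\pm$ and $\nabla\phi_\pm$ vanish at $0$, and $0<\phi_+-\phi_-\le C|y|^2$ for $y\ne0$. With $B_\eps=\{|y|<\eps\}\subset\R^{d-1}$ we fill in the bridge
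\[
 \{(y,z):y\in B_\eps,\ \phi_-(y)\le z\le\phi_+(y)\}.
\]
Let $G$ be the union of these bridges over all contact points, and put $\omega':=\Phi_t(\omega)\cup G$. For small $\eps,t>0$ this is a bounded open Lipschitz set, because the lateral wall of each bridge meets the two graphs transversally. By \eqref{eq:bad},
\begin{equation}\label{eq:vol}
 |\omega'|\ge|\Phi_t(\omega)|=|\omega|+t\int_{\partial\omega}V\cdot\nu+O(t^2)>|\omega|.
\end{equation}

Let $u\in H^1(\omega')$ and $w=(u\circ\Phi_t)|_\omega$. Assume that $w$ is orthogonal in $L^2(\omega)$ to the $n$ eigenfunctions with eigenvalue below $\lambda$. Such $u$ form a subspace of codimension at most $n$. Write $w=e+r$, where $e\in E$ and $r$ is orthogonal to all eigenfunctions with eigenvalue at most $\lambda$.

At a given contact point we denote by $f_\pm(y)=f(y,\phi_\pm(y))$ the two traces of a function $f$. Then $u_\pm=e_\pm+r_\pm$ on $B_\eps$. Integration along the vertical segments of the bridge, whose lengths are at most $C\eps^2$, yields
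\begin{align}
 \int_{B_\eps}|u_+-u_-|^2&\le C\eps^2\int_G|\nabla u|^2,\label{eq:jump}\\
 \int_{\text{bridge}}u^2&\le C\eps^2\int_{B_\eps}u_+^2+C\eps^4\int_G|\nabla u|^2.\label{eq:mass}
\end{align}
We also have
\begin{equation}\label{eq:trace}
 \int_{B_\eps}r_\pm^2\le C\|r\|^2,\qquad\min_{b\in\R}\int_{B_\eps}|r_\pm-b|^2\le C\eps\|r\|^2.
\end{equation}
The first bound is the trace theorem. The second is the trace and Poincar\'e inequality on $B_\eps\times(0,\eps)$, applied after flattening the boundary; the factor $\eps$ comes from scaling.

Taylor expansion gives $e_+-e_-=\alpha+\beta\cdot y+O(\eps^2\|e\|)$ on $B_\eps$. Let $J(e)$ be the vector formed by the coefficients $(\alpha,\beta)$ at all contact points. The normal derivatives of $e$ vanish, so $\ker J=E_0$. On $B_\eps$,
\[
 \alpha+\beta\cdot y=(u_+-u_-)-(r_+-r_-)+O(\eps^2\|e\|).
\]
We take the norm of this identity in $L^2(B_\eps)$, and then in $L^2(B_\eps)$ modulo constants. By \eqref{eq:jump} and \eqref{eq:trace},
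\begin{align*}
 \eps^{d-1}\alpha^2&\le C\Big(\eps^2\int_G|\nabla u|^2+\|r\|^2+\eps^{d+3}\|e\|^2\Big),\\
 \eps^{d+1}|\beta|^2&\le C\Big(\eps^2\int_G|\nabla u|^2+\eps\|r\|^2+\eps^{d+3}\|e\|^2\Big).
\end{align*}
Consequently
\begin{equation}\label{eq:jet}
 \eps^d|J(e)|^2\le C\Big(\int_G|\nabla u|^2+\|r\|^2+\eps^{d+2}\|e\|^2\Big).
\end{equation}

{\bf Step 3:} \eqref{eq:bad} is impossible. The spectral theorem gives $q_\omega(w)=q_\omega(r)\ge c\|r\|^2$. We insert this into \eqref{eq:pull} and absorb the mixed term, which is $O(t\|e\|\|r\|)$, by Young's inequality. For small $t$,
\[
 q_{\Phi_t(\omega)}(u)\ge c\|r\|^2+tA_V(e)-Ct^2\|e\|^2.
\]
By \eqref{eq:mass} and \eqref{eq:trace}, for small $\eps$,
\[
 \int_G\big(|\nabla u|^2-\lambda u^2\big)\ge\frac12\int_G|\nabla u|^2-C\eps^{d+1}\|e\|^2-C\eps^2\|r\|^2.
\]
Adding these estimates and using \eqref{eq:jet}, we find $c_1>0$ such that
\[
 q_{\omega'}(u)\ge c_1\eps^d|J(e)|^2+tA_V(e)-C(t^2+\eps^{d+1})\|e\|^2.
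\]
The space $E$ is finite-dimensional and $A_V$ is positive definite on $\ker J$. Hence there are $K,\eta>0$ with $A_V(e)+K|J(e)|^2\ge\eta\|e\|^2$ on $E$. Choosing $t=c_1\eps^d/K$ gives
\[
 q_{\omega'}(u)\ge\big(\eta t-Ct^2-C\eps^{d+1}\big)\|e\|^2\ge0
\]
for small $\eps$. Thus $N(\omega',\lambda)\le n$. Together with \eqref{eq:vol}, this contradicts \eqref{eq:WK}.

{\bf Step 4:} separation. The pairs $\big(A_V|_{E_0},\int_{\partial\omega}V\cdot\nu\big)$ form a linear space. By Step 3 it misses the open convex cone of pairs consisting of a positive definite form on $E_0$ and a positive number. Therefore there are a symmetric operator $Z\ge0$ on $E_0$ and a number $c_0\ge0$, not both zero, such that
\[
 \tr(ZA_V)+c_0\int_{\partial\omega}V\cdot\nu=0\qquad\text{for all }V.
\]
Write $Z=\sum_ju_j\otimes u_j$ with $u_j\in E_0$, and put $U=(u_j)_j$. Away from the contact points $V\cdot\nu$ is arbitrary. So \eqref{eq:Had} and continuity give $\lambda|U|^2-|\nabla U|^2=c_0$ on each $\partial\Omega_i$. Formula \eqref{eq:Had} also holds on the single domain $\Omega_i$ with $V(x)=x$, where it yields
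\[
 2\lambda\int_{\Omega_i}|U|^2=c_0\,d\,|\Omega_i|.
\]
If $c_0=0$, then $U=0$ and $Z=0$, which is excluded. Hence $c_0>0$, and $U/\sqrt{c_0}$ has all the asserted properties.
\end{proof}

\section{Constraints on disconnected maximizers}

In this section $d\ge2$ is arbitrary, $\Omega$ is a maximizer of $\mu_{k+1}$, and $\lambda=\mu_{k+1}(\Omega)$. We first recover the result of \cite{J26} in the form we need.

\begin{corollary}\label{cor:three}
At most two components of $\Omega$ are balls $B$ with $\mu_2(B)=\lambda$.
\end{corollary}

\begin{proof}
Suppose there are three. They have the same radius, which we scale to be $1$. Make them mutually tangent and let $U$ be as in Theorem~\ref{thm:contact}. In polar coordinates $(r,\theta)$ about the $i$-th centre, $U=f(r)\,T_i\theta$, where $f(1)=1$, $f'(1)=0$ and $T_i:\R^d\to\R^m$ is linear. Condition \eqref{eq:EL} reads
\[
 (1+\lambda)|T_i\theta|^2=1+\tr(T_i^*T_i)\qquad\text{for all }|\theta|=1,
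\]
so $T_i$ is injective.

Let $\theta_{ij}$ be the unit vector from the $i$-th centre towards the $j$-th. Matching the values at the contact point gives $T_j\theta_{ij}=-T_i\theta_{ij}$. Matching the gradients gives $T_j=T_i$ on $\theta_{ij}^\perp$. Thus $T_j=T_iR_{ij}$, where $R_{ij}$ is the reflection in $\theta_{ij}^\perp$. Going around the triangle and using injectivity, we find that a product of three reflections is the identity. But its determinant is $-1$.
\end{proof}

For general components we use the following transversality condition of Arnold type.

\begin{definition}\label{def:nondeg}
Let $\omega$ be a smooth domain and let $e_1,\dots,e_m$ be a basis of its Neumann eigenspace for $\lambda$. We call $\lambda$ \emph{nondegenerate on $\omega$} if the functions $\lambda e_ae_b-\nabla e_a\cdot\nabla e_b$, $a\le b$, are linearly independent on $\partial\omega$.
\end{definition}

In this case \eqref{eq:EL} determines the tensor $\sum_ju_j\otimes u_j$ on $\omega$. Hence it determines $|U|$ and the lengths of all directional derivatives of $U$. A boundary point of $\omega$ is called \emph{exposed} if some hyperplane meets $\overline\omega$ in this point only.

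\begin{corollary}\label{cor:over}
Assume that $\Omega$ has two smooth components $\Omega_1,\Omega_2$ on which $\lambda$ is nondegenerate, and let $U$ solve \eqref{eq:EL} on them. Then there is a constant $\rho>0$ such that
\[
 |U(x)|=\rho\qquad\text{and}\qquad|\partial_\tau U(x)|^2=\frac{\lambda\rho^2-1}{d-1}
\]
for every exposed point $x$ of $\Omega_1$ or $\Omega_2$ and every unit tangent vector $\tau$ at $x$.
\end{corollary}

\begin{proof}
For $i=1,2$ choose an exposed point $x_i$ of $\Omega_i$ and a unit tangent vector $\tau_i$ at $x_i$. Move the two domains to opposite sides of a hyperplane so that $x_1=x_2$ and $\tau_1=\tau_2$. They are then in contact position. Theorem~\ref{thm:contact} and nondegeneracy give
\[
 |U(x_1)|=|U(x_2)|,\qquad|\partial_{\tau_1}U(x_1)|=|\partial_{\tau_2}U(x_2)|.
\]
The two choices were independent, so both quantities are constant. The relation between the constants follows from \eqref{eq:EL}.
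\end{proof}

\begin{remark}
Balls need no nondegeneracy assumption. On a ball of radius $R$ the eigenspace for $\lambda$ belongs to a single angular degree $\ell$ \cite{HPS16}. Put $\sigma=\ell(\ell+d-2)/R^2$; the radial Rayleigh quotient shows $\sigma<\lambda$. On the boundary sphere $S$ we have $|\nabla U|^2=\frac12\Delta_S|U|^2+\sigma|U|^2$. So \eqref{eq:EL} becomes $(-\frac12\Delta_S+\lambda-\sigma)|U|^2=1$, whence $|U|^2=1/(\lambda-\sigma)$. By Theorem~\ref{thm:contact}, all balls among the components of a maximizer therefore have the same value of $\ell(\ell+d-2)/R^2$.
\end{remark}

\section{Instability of the disc for all higher eigenvalues}

We now take $d=2$. The positive eigenvalues of $D$ are the numbers $\kappa^2$, where $\kappa=j'_{m,s}$ is the $s$-th positive zero of $J_m'$ for some $m\ge0$. We use the following known facts.

\begin{enumerate}
\item[(a)] For distinct integers $m,n\ge0$, the functions $J_m'$ and $J_n'$ have no common positive zero. This is a consequence of Siegel's transcendence theorem; see \cite{HPS16}. Thus $\kappa^2$ is simple if $m=0$ and double otherwise.
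\item[(b)] For $n\ge1$, the zeros $j'_{n,1}$ and the positive zeros $j_{n,s}$ of $J_n$ increase with $n$, and
$\sqrt{n(n+2)}<j'_{n,1}<j_{n,1}<j'_{n,2}$; see \cite[Chapter XV]{Wat}.
\item[(c)] $xJ_n'=nJ_n-xJ_{n+1}=xJ_{n-1}-nJ_n$, and $J_{n+1}(x)/J_n(x)=\sum_s2x/(j_{n,s}^2-x^2)$; see \cite{Wat}.
\item[(d)] $j'_{1,2}=5.3314\ldots$ and $j'_{1,3}=8.5363\ldots$; see \cite[Table 9.5]{AS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Since $\mu_2(D)=\mu_3(D)=(j'_{1,1})^2$ and $k\ge3$, we have $\mu_{k+1}(D)=\kappa^2$ with $\kappa=j'_{m,s}$ and $(m,s)\ne(1,1)$. By (a) we may define
\[
 \gamma_n:=\frac{J_{|n|}(\kappa)}{\kappa J'_{|n|}(\kappa)},\qquad n\in\mathbb Z,\ |n|\ne m.
\]
Call an integer $p\ge2$ \emph{admissible} if $m=0$ or $p$ does not divide $2m$. For such $p$ put
\[
 b_\pm:=\kappa^2-m(m\pm p),\qquad S_p:=-b_+^2\gamma_{m+p}-b_-^2\gamma_{m-p}-2m^2.
\]
We show in Step 1 that $S_p$ governs the second variation of $F_k$. In Steps 2--4 we find an admissible $p$ with $S_p>0$.

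{\bf Step 1:} for admissible $p$,
\begin{equation}\label{eq:second}
 \frac{F_k(D_{p,t})}{F_k(D)}=1+\frac{S_p}{2(\kappa^2-m^2)}\,t^2+o(t^2).
\end{equation}
Note that $\kappa>m$. The Laplacian on $D_{p,t}$ is reduced by the space $\mathcal H$ of functions with $u(r,\theta+2\pi/p)=e^{2\pi im/p}u(r,\theta)$. By (a) and admissibility, $\kappa^2$ is a simple eigenvalue in $\mathcal H$ at $t=0$, with eigenfunction
\[
 u_0=\frac{J_m(\kappa r)}{J_m(\kappa)}e^{im\theta},\qquad\int_D|u_0|^2=\pi\Big(1-\frac{m^2}{\kappa^2}\Big).
\]
We pull back to $D$ by diffeomorphisms which commute with the rotation by $2\pi/p$ and tend to the identity in $C^1$. It follows that there is exactly one eigenvalue $\lambda(t)\to\kappa^2$ in $\mathcal H$. It has an eigenfunction $\psi_t$ whose pullback tends to $u_0$ in $H^1(D)$. For $m\ge1$ the second eigenvalue near $\kappa^2$ belongs to $\overline{\psi_t}$, and so also equals $\lambda(t)$. Hence $\mu_{k+1}(D_{p,t})=\lambda(t)$ for small $t$.

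Consider the function
\[
 w=u_0+\frac t2\sum_\pm b_\pm\frac{J_{|m\pm p|}(\kappa r)}{\kappa J'_{|m\pm p|}(\kappa)}e^{i(m\pm p)\theta},
\]
which solves $-\Delta w=\kappa^2w$ in the whole plane. On the curve $r=R(\theta)=1+tv(\theta)$, $v=\cos p\theta$, we have $\partial_\nu w\,ds=(Rw_r-R'w_\theta/R)\,d\theta$. We expand this expression using the radial equation $(rf')'=(n^2/r-\kappa^2r)f$. The function $u_0$ contributes
\[
 \Big(t\big[(m^2-\kappa^2)v-imv'\big]+t^2\big[-\tfrac12(m^2+\kappa^2)v^2+imvv'\big]\Big)e^{im\theta}+O(t^3).
\]
The term of $w$ with angular index $n=m\pm p$ contributes
\[
 \frac{b_\pm}2\Big(t+t^2\gamma_n\big[(n^2-\kappa^2)v-inv'\big]\Big)e^{in\theta}+O(t^3).
\]
The terms of order $t$ cancel, because $(m^2-\kappa^2)v-imv'=-\frac12\sum_\pm b_\pm e^{\pm ip\theta}$. Thus $\partial_\nu w\,ds=(t^2g(\theta)+O(t^3))\,d\theta$ for a smooth function $g$. Since $n^2\mp np-\kappa^2=-b_\pm$ for $n=m\pm p$,
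\[
 \frac1{2\pi}\int_0^{2\pi}g\,e^{-im\theta}\,d\theta
 =-\frac14\Big(m^2+\kappa^2+\sum_\pm b_\pm^2\gamma_{m\pm p}\Big)=\frac14\big(S_p+m^2-\kappa^2\big).
\]
Green's formula on $D_{p,t}$ reads $(\lambda(t)-\kappa^2)\int\overline{\psi_t}\,w=\int_{\partial D_{p,t}}\overline{\psi_t}\,\partial_\nu w\,ds$. Dividing by $t^2$ and letting $t\to0$, we obtain
\[
 \frac{\lambda(t)}{\kappa^2}=1+\Big(\frac{S_p}{2(\kappa^2-m^2)}-\frac12\Big)t^2+o(t^2).
\]
As $|D_{p,t}|=\pi(1+t^2/2)$, this proves \eqref{eq:second}.

{\bf Step 2:} the case $m\ge2$. Let $L$ be the least positive integer with $j'_{L,1}\ge\kappa$. By (b), $L\ge m$. Put $l=L-1\ge1$ and $\Lambda_n=\kappa J_n'(\kappa)/J_n(\kappa)$.

For $n\ge L$ we have $J_n>0$ and $J_n'\ge0$ on $(0,\kappa]$, so $\Lambda_n\ge0$. By (c), $J_l=J_L'+(L/x)J_L$ is positive on $(0,\kappa]$ as well. Hence $j'_{l,1}<\kappa<j_{l,1}$ and $\Lambda_l<0$. In particular $l\ne m$, since $\Lambda_m=0$.

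For $n\ge l$, (c) gives
\begin{equation}\label{eq:rec}
 (n-\Lambda_n)(n+1+\Lambda_{n+1})=\kappa^2,
\end{equation}
where both factors are positive. Put $a:=\kappa^2/L-l$. We apply \eqref{eq:rec} with $n=l$ and with $n=L$. Using $\Lambda_L\ge0$ both times, we find
\[
 0<-\Lambda_l\le a,\qquad\Lambda_{L+1}\ge\frac{\kappa^2}L-L-1=a-2.
\]
Moreover, by (b) and (c),
\[
 \Lambda_n-n=-\sum_{s'}\frac{2\kappa^2}{j_{n,s'}^2-\kappa^2}
\]
is increasing in $n$ for $n\ge l$. Therefore
\[
 \Lambda_{l+2m}\ge\Lambda_{L+1}+2m-2\ge a.
\]

Now choose $p=m+l$. It is admissible, since $p>m$ and $p\ne2m$. We have shown that
\[
 \gamma_{m-p}=\frac1{\Lambda_l}\le-\frac1a,\qquad\gamma_{m+p}=\frac1{\Lambda_{l+2m}}\le\frac1a.
\]
Consequently
\[
 S_p\ge\frac{b_-^2-b_+^2}a-2m^2=\frac{4mp(\kappa^2-m^2)}a-2m^2.
\]
Finally, $\kappa^2-m^2>2m$ by (b), so that
\[
 ma\le La=\kappa^2-L(L-1)\le\kappa^2-m^2+m<2(\kappa^2-m^2).
\]
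This gives $S_p>2m^2p-2m^2>0$.

{\bf Step 3:} the case $m=1$, $s\ge2$. Put $x=\kappa^2$. From $J_1'(\kappa)=0$ and (c), the quotients $J_n(\kappa)/J_1(\kappa)$ for $n=2,3,4,5$ are
\[
 \frac1\kappa,\qquad\frac{4-x}x,\qquad\frac{24-7x}{\kappa x},\qquad\frac{x^2-60x+192}{x^2}.
\]
Hence
\begin{align*}
 \gamma_2&=\frac1{x-2},&\gamma_3&=-\frac{x-4}{4(x-3)},\\
 \gamma_4&=\frac{7x-24}{x^2-32x+96},&\gamma_5&=-\frac{x^2-60x+192}{12(x^2-27x+80)}.
\end{align*}
If $s\ge3$, then $x>72$ by (d). Thus $\gamma_5<0$ and $\gamma_3<-1/5$, and
\[
 S_4=-(x-5)^2\gamma_5-(x+3)^2\gamma_3-2>0.
\]
If $s=2$, then $28<x<28.5$ by (d). Thus $-16<x^2-32x+96<0$ and $\gamma_4<-10$, and
\[
 S_3=-(x-4)^2\gamma_4-\frac{(x+2)^2}{x-2}-2>5760-36-2>0.
\]
Both $p=3$ and $p=4$ are admissible.

{\bf Step 4:} the case $m=0$. Here $J_1(\kappa)=0$, so $\kappa J_2'(\kappa)=-2J_2(\kappa)$ and $\gamma_{\pm2}=-1/2$. Hence $S_2=\kappa^4>0$. This completes the proof.
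\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega$ be a maximizer of $\mu_{k+1}$, put $\lambda=\mu_{k+1}(\Omega)$, and let $B$ be a component which is a disc. By Lemma~\ref{lem:WK}, $B$ is a maximizer of $\mu_{n+1}$ for $n=N(B,\lambda)$, and $\mu_{n+1}(B)=\lambda$. Theorem~\ref{thm:disc} excludes $n\ge3$. The value $n=2$ cannot occur, because $\mu_2(B)=\mu_3(B)$. Thus $n=1$ and $\mu_2(B)=\lambda$. By Corollary~\ref{cor:three} there are at most two such components. They contribute at most $2$ to $N(\Omega,\lambda)=k\ge3$, so $\Omega$ has a component which is not a disc.

For the last assertion, normalize unions of discs by $\mu_{k+1}=1$. Such a union has at most $k$ components $B_i$, and the numbers $n_i=N(B_i,1)\ge1$ have sum at most $k$. Moreover $|B_i|\le F_{n_i}(D)$, with equality for a suitable radius. So the supremum over unions of discs is the maximum of $\sum_iF_{n_i}(D)$ over finitely many choices of $(n_i)$, and it is attained. The union which attains it is not a maximizer, by the first part of the proof.
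\end{proof}

\begin{remark}
In \cite{R20}, for $k\ge2$, the optimal tree for the next index is obtained from the previous one by adding half a wavelength to an edge. The Euclidean analogue of this step is to add a disc whose first positive eigenvalue is $\lambda$. It produces the maximizer of $\mu_3$ from that of $\mu_2$. By Theorem~\ref{thm:main} it cannot be repeated, and no larger disc can be used instead.
\end{remark}

\end{document}
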